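\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\Om}{\Omega}
\newcommand{\pp}{\partial}

\begin{document}

\title[A short proof of a pressure criterion]
{A short proof of the Cao--Titi pressure criterion for the
Navier--Stokes equations in a channel}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cao and Titi proved that a strong solution of the three--dimensional
Navier--Stokes equations in a channel persists as long as
$\pp_z p\in L^\alpha_tL^\beta_x$ with $\alpha>3$ and $\beta>2$. We
give a short proof, which needs only $\pp_z p\in L^2_tL^2_x$. It rests
on one $L^4$ estimate for the velocity, closed by Parseval's identity
and the two--dimensional Ladyzhenskaya inequality.
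\end{abstract}

\maketitle

\section{Introduction} \label{S-1}

For $H^1$ initial data, the $3D$ Navier--Stokes equations have a global
weak solution and, for a short time, a unique strong solution (see,
e.g., \cite{CF88}, \cite{RRS16}, \cite{TT95}). Since the work of Prodi
\cite{PG59} and Serrin \cite{SJ62}, many conditions have been found
under which the strong solution can be continued. This paper concerns a
condition, due to Cao and Titi \cite{CT07}, that involves a single
derivative of the pressure.

Let $u=(v,w)$ be the velocity of a fluid in the channel
$\mathbb{R}^2\times(0,1)$, with horizontal part $v$ and vertical part
$w$. Let $p$ be the pressure, $F=(f,g)$ a time--independent force, and
$\nu>0$ the viscosity. The equations, with stress--free walls, are
\begin{align}
& u_t-\nu\Delta u+(u\cdot\nabla)u+\nabla p=F, \qquad \nabla\cdot u=0,
\label{EQ}\\
& v_z=0,\quad w=0 \qquad\text{at } z=0 \text{ and } z=1, \label{BC}\\
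& u|_{t=0}=u_0. \label{INIT}
\end{align}
All functions have period $1$ in $x$ and in $y$. We put
\[
M=(0,1)^2,\qquad \Om=M\times(0,1),
\]
write $\|\cdot\|_q$ for the norm of $L^q(\Om)$, and normalize the
pressure by $\int_\Om p=0$. Vectors and matrices carry the Euclidean
norm. Let $V$ be the closure in $H^1(\Om)$ of the smooth, horizontally
periodic, divergence--free fields satisfying (\ref{BC}). A Leray--Hopf
solution on $[0,T]$ is a weak solution in
$L^\infty(0,T;L^2)\cap L^2(0,T;V)$ that obeys the energy inequality. It
is strong if
\[
u\in C([0,T];V)\cap L^2(0,T;H^2(\Om)).
\]
In that case each term of (\ref{EQ}) belongs to $L^2(\Om\times(0,T))$.

\begin{remark} \label{R-1}
As in \cite{CT07}, extend $v,p,f$ evenly and $w,g$ oddly in $z$, with
period $2$. Then (\ref{EQ}) holds on the torus
$Q=(\mathbb{R}/\mathbb{Z})^2\times(\mathbb{R}/2\mathbb{Z})$. We give $Q$
total measure one, so that the extension preserves all the norms used
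below and we may integrate by parts without boundary terms. We take for
granted the classical local theory (see \cite{CF88}, \cite{RRS16},
\cite{TT95}), in the following form. For $u_0\in V$ and $F\in L^2(\Om)$
there are a time $T^*\in(0,\infty]$ and a unique solution that is strong
on $[0,\tau]$ for every $\tau<T^*$. Every Leray--Hopf solution with the
same data coincides with it before $T^*$. If $T^*<\infty$, then
$\|u(t)\|_{H^1}$ is unbounded on $[0,T^*)$.
\end{remark}

Criteria in terms of $p$ or of the whole gradient $\nabla p$ can be
found in \cite{BG02}, \cite{ST07}, \cite{ZY06}. The theorem of
\cite{CT07} says that, for $F\in H^1(\Om)$ and $u_0\in V$, the strong
solution exists on $[0,T]$ if
\begin{equation}
p_z\in L^\alpha(0,T;L^\beta(\Om))\qquad\text{for some }\ \alpha>3,\ \beta>2.
\label{CT}
\end{equation}
The proof there splits $v$ into its barotropic and baroclinic modes and
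derives an equation for the latter. It then bounds that mode in $L^r$,
$3<r<4$, through a series of anisotropic interpolations, and rearranges
the nonlinear term of the $H^1$ estimate so that this bound can be used.
Wider ranges of exponents were obtained later by Cao and Titi
\cite{CT08} and by Zhou and Pokorn\'y \cite{ZP10}. Their route is to
bound $w$ by means of $p_z$ and then use a criterion on one velocity
component, whose proof requires coupled estimates for the horizontal
and the full gradient of $u$.

Here we prove the theorem under the assumption
\begin{equation}
p_z\in L^2(0,T;L^2(\Om)), \label{CON}
\end{equation}
which follows from (\ref{CT}) by H\"older's inequality. The point is
that the vertical mean of the pressure always belongs to
$L^2(0,T;L^2(M))$, by the energy inequality alone. Hence (\ref{CON})
makes
\begin{equation}
P(t)=\esssup_{0<z<1}\|p(\cdot,z,t)\|_{L^2(M)} \label{P}
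\end{equation}
square integrable in time. This is exactly what the $L^4$ estimate for
$u$ requires when it is carried out on horizontal planes. The velocity
is never decomposed, and $v$ and $w$ are treated alike. We need no other
regularity criterion and no $L^q$ theory of singular integrals, and the
$H^1$ bound follows by direct integration.

The individual tools are known. Separating $p$ from its vertical mean,
and using two--dimensional inequalities plane by plane, are ideas taken
from \cite{CT07}, which builds on \cite{CTPE}. The closest argument in
form is that of Cao and Wu \cite{CW10} for the MHD equations in
$\mathbb{R}^3$. They derive an $L^4$ bound from a condition on $p_z$
with $2/\alpha+3/\beta\le 7/4$, whereas in (\ref{CT}) this sum can be
arbitrarily close to $13/6$. Bounding $\|\nabla p\|_2$ by the
dissipation of the $L^4$ estimate is a familiar device (see, e.g.,
\cite{JWW19}, \cite{ZY06}), as is using that dissipation in the $H^1$
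estimate. In $\mathbb{R}^3$, mixed--norm conditions on $p_z$ appear in
\cite{LD18}, and pressure estimates on horizontal planes are used in
\cite{CCZ26} for a criterion on $u_z$. What we add is the observation
that the quantity (\ref{P}) is controlled by (\ref{CON}) and by itself
closes the estimate for the full velocity.

Section \ref{S-2} collects two elementary inequalities and the $L^2$
bounds for the pressure. In section \ref{S-3} we state and prove the
theorem.

\section{Preliminaries and Pressure Bounds} \label{S-2}

We write $\overline{\phi}(x,y)=\int_0^1\phi(x,y,z)\,dz$ for the vertical
mean. Let $\phi\in H^1(\Om)$. Averaging the identity
$\phi(\cdot,z)=\phi(\cdot,\zeta)+\int_\zeta^z\phi_z(\cdot,\xi)\,d\xi$
over $\zeta\in(0,1)$ gives
\begin{equation}
|\phi|\le|\overline{\phi}|+\overline{|\phi_z|}\qquad\text{a.e. in }\Om.
\label{FTC}
\end{equation}
Ladyzhenskaya's inequality (see, e.g., \cite{CF88}) states that
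$\|\psi\|_{L^4(M)}^2\le C\|\psi\|_{L^2(M)}\|\psi\|_{H^1(M)}$ for
$\psi\in H^1(M)$. Applying it on each horizontal plane, and then the
Cauchy--Schwarz inequality in $z$, we get
\begin{equation}
\int_0^1\|\phi(\cdot,z)\|_{L^4(M)}^2\,dz\le C\|\phi\|_2\,\|\phi\|_{H^1(\Om)}.
\label{LAD}
\end{equation}

\begin{lemma} \label{L-P}
A strong solution satisfies, at almost every time,
\begin{align}
\|\nabla p\|_2&\le\big\|\,|u|\,|\nabla u|\,\big\|_2+\|F\|_2, \label{P1}\\
\|p\|_2&\le\|u\|_4^2+\|F\|_2, \label{P2}\\
\|\overline{p}\|_{L^2(M)}&\le C\|u\|_2\,\|u\|_{H^1}+\|F\|_2. \label{P3}
\end{align}
\end{lemma}

\begin{proof}
The divergence of (\ref{EQ}) on $Q$ is
\[
-\Delta p=\nabla\cdot\big((u\cdot\nabla)u-F\big)
=\sum_{i,j=1}^3\pp_i\pp_j(u_iu_j)-\nabla\cdot F .
\]
We have $\widehat p(0)=0$, and every nonzero frequency
$k\in(2\pi\mathbb{Z})^2\times\pi\mathbb{Z}$ has $|k|\ge1$. So, for all $k$,
\[
|k|\,|\widehat p(k)|\le\big|\widehat{(u\cdot\nabla)u}(k)\big|+|\widehat F(k)|,
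\qquad
|\widehat p(k)|\le\big|\widehat{u\otimes u}(k)\big|+|\widehat F(k)|.
\]
Since $|u\otimes u|=|u|^2$, Parseval's identity gives (\ref{P1}) and
(\ref{P2}). Now use the second bound only for the frequencies with
$k_3=0$, which amounts to averaging over a period in $z$. The average of
$u\otimes u$ has norm at most $\overline{|u|^2}$. By Minkowski's
inequality,
\[
\|\overline p\|_{L^2(M)}
\le\big\|\overline{|u|^2}\big\|_{L^2(M)}+\|F\|_2
\le\int_0^1\|u(\cdot,z)\|_{L^4(M)}^2\,dz+\|F\|_2,
\]
and (\ref{P3}) follows from (\ref{LAD}).
\end{proof}

\section{Global Existence of the Strong Solution} \label{S-3}

Since $H^1(\Om)\subset L^4(\Om)$ and (\ref{CT}) implies (\ref{CON}), the
following statement contains the main theorem of \cite{CT07}.

\begin{theorem} \label{T-MAIN}
Let $F\in L^4(\Om)$, $u_0\in V$ and $0<T<\infty$. Let $u$ be a
Leray--Hopf solution of {\em(\ref{EQ})--(\ref{INIT})} whose pressure
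satisfies $p_z\in L^2(0,T;L^2(\Om))$. Then $u$ is a strong solution on
$[0,T]$, and it is the only one with these data.
\end{theorem}

\begin{proof}
By Remark \ref{R-1} it is enough to show that $T^*>T$. Suppose that
$T^*\le T$. On $[0,T^*)$, $u$ is the strong solution, and we will reach
a contradiction by bounding $\|u\|_{H^1}$ there. The hypothesis on $p_z$
is used only on this interval. Below, $C$ depends only on $\nu$ and
$\|F\|_4$.

The energy inequality
$\frac{d}{dt}\|u\|_2^2+2\nu\|\nabla u\|_2^2\le\|u\|_2^2+\|F\|_2^2$ gives
\begin{equation}
\sup_{t<T^*}\|u(t)\|_2^2+\int_0^{T^*}\|u\|_{H^1}^2\,dt<\infty. \label{ENG}
\end{equation}
By (\ref{FTC}) and (\ref{P3}), the function $P$ defined in (\ref{P})
satisfies
\[
P\le\|\overline p\|_{L^2(M)}+\|p_z\|_2
\le C\|u\|_2\,\|u\|_{H^1}+\|F\|_2+\|p_z\|_2 .
\]
Therefore (\ref{ENG}) and the hypothesis yield
\begin{equation}
\int_0^{T^*}P^2\,dt<\infty. \label{KEY}
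\end{equation}

\subsection{$L^4$ estimates}

Set
\[
Y=1+\|u\|_4^4,\qquad D=\big\|\,|u|\,|\nabla u|\,\big\|_2,
\]
and note that $\|\nabla|u|^2\|_2\le2D$. We multiply (\ref{EQ}) by
$|u|^2u$ and integrate. This is legitimate on every $[0,\tau]$ with
$\tau<T^*$. Indeed, $u_t\in L^2(0,\tau;L^2)$ and
$u\in C([0,\tau];L^6)$, so $Y$ is absolutely continuous, and
$u(t)\in H^2\subset L^\infty$ for almost every $t$. The convection term
vanishes because $\nabla\cdot u=0$, and we obtain
\begin{align*}
\frac14\frac{dY}{dt}+\nu D^2+\frac\nu2\big\|\nabla|u|^2\big\|_2^2
&=\int_\Om p\,u\cdot\nabla|u|^2+\int_\Om F\cdot u\,|u|^2\\
&\le2\|pu\|_2\,D+\|F\|_4\|u\|_4^3 .
\end{align*}
By Young's inequality,
\begin{equation}
\frac{dY}{dt}+2\nu D^2\le C\|pu\|_2^2+CY. \label{L4}
\end{equation}
Both $\phi=|u|^2$ and, by (\ref{P1}) and (\ref{P2}), $\phi=p$ satisfy
\begin{equation}
\|\phi\|_2\le CY^{1/2},\qquad \|\phi\|_{H^1}\le C(Y^{1/2}+D). \label{BOTH}
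\end{equation}
We apply H\"older's inequality to $|p|\cdot|p|\cdot|u|^2$ on each
horizontal plane, with exponents $2,4,4$. Then the Cauchy--Schwarz
inequality in $z$, (\ref{LAD}) and (\ref{BOTH}) give
\begin{equation}
\|pu\|_2^2\le P\int_0^1\|p\|_{L^4(M)}\,\big\||u|^2\big\|_{L^4(M)}\,dz
\le CP\,Y^{1/2}(Y^{1/2}+D). \label{PU}
\end{equation}
Inserting this in (\ref{L4}) and using Young's inequality again, we get
\[
\frac{dY}{dt}+\nu D^2\le C(1+P^2)\,Y .
\]
Here $Y(0)<\infty$, since $V\subset L^4(\Om)$. By Gronwall's inequality
and (\ref{KEY}),
\begin{equation}
\nu\int_0^{T^*}D^2\,dt\le Y(0)\exp\Big(C\int_0^{T^*}(1+P^2)\,dt\Big)<\infty.
\label{DISS}
\end{equation}

\subsection{$H^1$ estimates}

We multiply (\ref{EQ}) by $-\Delta u$ and integrate over $Q$. The
pressure drops out, and $\|(u\cdot\nabla)u\|_2\le D$. Thus
\[
\frac12\frac{d}{dt}\|\nabla u\|_2^2
\le(D+\|F\|_2)\,\|\Delta u\|_2-\nu\|\Delta u\|_2^2
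\le\frac{(D+\|F\|_2)^2}{4\nu}.
\]
By (\ref{DISS}) the right side is integrable on $(0,T^*)$. Together with
(\ref{ENG}), this bounds $\|u\|_{H^1}$ on $[0,T^*)$, which contradicts
Remark \ref{R-1}. Hence $T^*>T$.
\end{proof}

\begin{remark} \label{R-2}
Changing one exponent gives a more general criterion. Let
$1<\beta<\infty$ and $1/\alpha+1/\beta=1$. Then Theorem \ref{T-MAIN}
remains true if (\ref{CON}) is replaced by
\[
N:=\big\|\overline{|p_z|}\big\|_{L^\beta(M)}\in L^\alpha(0,T),
\]
and in particular if $p_z\in L^\alpha(0,T;L^\beta(\Om))$. To see this,
bound one factor $|p|$ in $\|pu\|_2^2$ by (\ref{FTC}). The term with
$|\overline p|$ is estimated as in (\ref{PU}), with $P$ replaced by
$\|\overline p\|_{L^2(M)}$. This function is in $L^2(0,T^*)$ by
(\ref{P3}) and (\ref{ENG}). For the other term we use the
Gagliardo--Nirenberg inequality
$\|\psi\|_{L^{2\alpha}(M)}\le
C\|\psi\|_{L^2(M)}^{1/\alpha}\|\psi\|_{H^1(M)}^{1/\beta}$, H\"older's
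inequality in $z$, and (\ref{BOTH}). With constants now depending on
$\beta$, we get for every $\epsilon>0$
\begin{align*}
\int_\Om\overline{|p_z|}\;|p|\,|u|^2
&\le N\int_0^1\|p\|_{L^{2\alpha}(M)}\,\big\||u|^2\big\|_{L^{2\alpha}(M)}\,dz\\
&\le CN\,Y^{1/\alpha}(Y+D^2)^{1/\beta}
\le\epsilon\,(Y+D^2)+C_\epsilon N^\alpha Y .
\end{align*}
Taking $\epsilon$ small, we obtain (\ref{DISS}) with
$\|\overline p\|_{L^2(M)}^2+N^\alpha$ in place of $P^2$. The $H^1$
estimate is unchanged.
\end{remark}

\end{document}
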